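# Exact Response Functions in Driven Dissipative Tunneling Near a Fold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent proposal attributes driven dissipative tunneling to a universal two-parameter response function, but gives no formula for it, and its variables conflict with an exact scaling relation. We obtain a universal response function in closed form, without expanding in the amplitude or frequency of the drive. It applies near the fold at which a metastable well disappears, where any nonzero Ohmic friction dominates inertia. There the real-time action reduces to the energy of the continuum Calogero–Moser model, with the drive as an external potential. Below an explicit threshold, the exponent equals its static value at the lowest instantaneous barrier, at any temperature below the crossover to activation. At zero temperature and for slow periodic driving, the full response is $F(x)=1$ for $x\le1$ and $F(x)=(1+x)^2/4x$ for $x\ge1$, whatever the waveform. We give an error bound for sinusoidal driving, the high-frequency limit, an exactly solvable family of pulses at every temperature, and the first correction from inertia and barrier shape. The dominant saddle is taken to be the mountain pass of the action. For the universal normal form we verify that it is also the instanton of least action.

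**A particle that tunnels against friction remembers its past, and a periodic force removes the equilibrium on which imaginary-time methods rely. Close to the point where the barrier vanishes, the problem can nevertheless be solved in real time. The tunneling exponent ignores the driving frequency up to a sharp threshold. Beyond it, the escape trajectory changes character and the exponent follows an elementary universal law.**

## I. INTRODUCTION

Static tunneling with Ohmic friction is well understood. Caldeira and Leggett found the bounce of a strongly damped particle in a cubic well [1], and Larkin and Ovchinnikov extended it to finite temperature [2].

Much less is known under driving. Ivlev and Mel'nikov computed the change of the exponent to first order in the amplitude, and showed that singularities of the trajectory in complex time control it [3]. Nonperturbative treatments exist without friction [4], and with strong friction in the regime of activated escape [5]. Recent real-time instanton theories concern Markovian models in a rotating frame [6]. For classical noise, Ryvkine, Dykman and Golding identified the normal form of a slowly driven fold and a crossover of the critical exponent from $3/2$ to $2$ [7]. We know of no closed-form nonadiabatic tunneling exponent with Ohmic memory at finite amplitude.

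Pathak [8] proposed that the exponent factorizes as $\sqrt M J_0F(\hbar\omega/V^\star,\eta)$ with a universal $F$. That work treats dissipation to first order, evaluates $F$ numerically, and leaves strong driving and strong dissipation open.

Here we show that those variables cannot be the correct ones, and we derive a response function explicitly. Let the force $f(t)$ peak at a distance $\Delta>0$ below its critical value, with curvature $\ddot f$, and let $\mu$ be the cubic coefficient of the potential. At zero temperature,

$$
-\hbar\ln(\text{rate})=\frac{2\pi\eta\Delta}{\mu}F(x),\qquad
x=\frac{\eta}{\Delta}\sqrt{\frac{|\ddot f|}{2\mu}},\qquad
F(x)=\begin{cases}1,&x\le1,\\[2pt] \dfrac{(1+x)^2}{4x},&x\ge1.\end{cases}
\tag{1}
$$

For a sinusoidal force of amplitude $f_1$, the first branch is exact in the fold model, and the error of the second is at most $x^2\Delta/2f_1$. Section III F separates what is assumed from what is derived.

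## II. MODEL AND SEMICLASSICAL FRAMEWORK

### A. Choice of scaling variables

The Euclidean action of Ref. [8] contains a kinetic term, a potential $V_0+V_d\cos\omega\tau$, and a term proportional to $\eta\iint[q(\tau)-q(\tau')]^2/(\tau-\tau')^2$. Rescaling $\tau$ by $\sqrt M$ leaves this double integral unchanged. The bounce action therefore obeys

$$
S_b(M,\omega,\eta)=\sqrt M\,S_b\big(1,\sqrt M\omega,\eta/\sqrt M\big).
\tag{2}
$$

If the proposed factorization held, with $J_0$ and $V^\star$ fixed by the barrier, then $F(x,\eta)=F(sx,\eta/s)$ for every $s>0$. Thus $F(x,0)$ would be independent of frequency, and $F(0,\eta)$ independent of friction. Different variables are needed. Moreover, a force $\cos\omega t$ continues to $\cosh\omega\tau$, so we work in real time.

### B. Real-time action near a fold

Consider a particle of mass $M$ with Ohmic friction $\eta$ at temperature $T$. About the inflection point of its potential,

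$$
V(q,t)=\mu\left[\lambda(t)q-\tfrac13q^3+\tfrac14\kappa q^4+\cdots\right],\qquad
\lambda(t)=\frac{f_c-f(t)}{\mu}.
\tag{3}
$$

From now on time is measured in units of $\eta/\mu$, and

$$
a=\frac{\pi\eta k_BT}{\hbar\mu},\qquad m=\frac{M\mu}{\eta^2}.
\tag{4}
$$

Write the forward and backward paths as $q_\pm=X\mp i\rho/2$. Their Feynman–Vernon weight [9] is $\exp[-\eta(\mathcal S+\delta\mathcal S+\cdots)/\hbar]$, where

$$
\mathcal S=\int dt\left[\rho(\dot X+\lambda-X^2)+\tfrac1{12}\rho^3-\tfrac12\rho K\rho\right],
\tag{5}
$$

$$
\delta\mathcal S=\int dt\,\rho\left[m\ddot X+\kappa\left(X^3-\tfrac14X\rho^2\right)\right].
\tag{6}
$$

The noise operator $K$ multiplies the Fourier component $k$ by $k\coth(\pi k/2a)$, or by $|k|$ when $a=0$.

The fold is approached by taking $q\sim\ell$, $t\sim1/\ell$, $\lambda\sim\ell^2$ and $a\sim\ell$, with $\ell\to0$. Then $\mathcal S\sim\ell^2$ and $\delta\mathcal S\sim\ell^3$. Equation (5) is therefore the common limit for all masses, all $\eta>0$ and all generic barriers. We return to $\delta\mathcal S$ in Sec. III E.

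Define

$$
\sigma(t)=\frac{\sinh at}{a},\qquad \theta(t)=\frac{\tanh at}{a},\qquad
g(z)=\frac1\pi\int\frac{\rho(s)\,ds}{\theta(z-s)}.
\tag{7}
$$

The function $g$ is analytic in the strip $0<\operatorname{Im}z<\pi/a$. For $a=0$ we have $\sigma=\theta=t$, and the strip becomes a half-plane. On the real axis $g_\pm=g(t\pm i0)=G\mp i\rho$, where $G$ is the principal value, and $K\rho=\dot G$.

Let $[\,\cdot\,]^+_-$ denote the difference between the two paths. After an integration by parts,

$$
\mathcal S=i\int dt\left[\tfrac12q(\dot q-\dot g)+\lambda q-\tfrac13q^3\right]^+_- .
\tag{8}
$$

The saddle-point equations are

$$
\dot q_\pm=q_\pm^2-\lambda+\dot g_\pm .
\tag{9}
$$

An instanton starts on the attracting classical motion and ends on or beyond the boundary of its basin.

**Reduction to one density.** The imaginary part of Eq. (9) reads $\dot\rho=-2X\rho$. For $\rho=\psi^2>0$ it gives $X=-\dot\psi/\psi$, and $\mathcal S$ becomes

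$$
\mathcal B[\rho]=\int dt\left[\dot\psi^2+\lambda\rho+\tfrac1{12}\rho^3-\tfrac12\rho K\rho\right].
\tag{10}
$$

We take $\psi$ smooth and rapidly decreasing. Positive critical points of $\mathcal B$ will be called *smooth instantons*. Their decay supplies the boundary conditions, since it selects the attracting branch of $X$ in the past and the repelling branch in the future. We write

$$
\nu=\frac1{2\pi}\int\rho\,dt .
$$

**Selection of the saddle.** The particle at rest in its well has $\rho=0$. A trajectory that reaches infinity through a pole $q_\pm\simeq\nu/(t\pm i0)$ has $\rho=2\pi\nu\,\delta(t)$. The leading terms of Eq. (9) then require $\nu+\nu^2=2\nu$, so $\nu=1$.

As for the Euclidean bounce and the classical optimal path, we take the dominant saddle to be the lowest pass between rest and runaway:

$$
\text{rate}\asymp e^{-\eta B/\hbar},\qquad B=\inf_{\text{paths}}\ \sup_{\rho\in\text{path}}\mathcal B[\rho].
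\tag{11}
$$

A path is an $H^1$-continuous family of functions $\psi$. At its start $\nu\to0$. At its end $\nu\to1$ and $\rho\to2\pi\delta(t-t_0)$ for some $t_0$. This selection rule is tested in Sec. IV.

Two consequences will be used repeatedly. First, $B$ is nondecreasing in $\lambda(t)$. Second, every path meets every $\nu\in(0,1)$. Hence a bound $\mathcal B\ge2\pi P(\nu)$ with continuous $P$ implies $B\ge2\pi\max_{[0,1]}P$.

### C. Derivation of the self-dual action

Integrate $g^3$ around the strip. Its lower and upper edges carry $g=G-i\rho$ and $g=G+i\rho$, and $g\to\pm2a\nu$ at its ends. Cauchy's theorem gives

$$
\int\rho G^2=\tfrac13\int\rho^3+\tfrac{8\pi}{3}a^2\nu^3 .
\tag{12}
$$

For $a=0$ one uses a large half-disc, on whose arc $g=O(1/z)$.

Let $W(t)$ be any smooth real function of at most linear growth. Expand the square below, use Eq. (12) and $\int\dot\rho G=-\int\rho K\rho$, and symmetrize $\int W\rho G$. The result is the identity

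$$
\begin{aligned}
\mathcal B={}&\int\left(\dot\psi+\tfrac12G\psi+W\psi\right)^2+\int(\lambda+\dot W-W^2)\rho\\
&-\frac1{2\pi}\iint\frac{W(t)-W(s)}{\theta(t-s)}\rho(t)\rho(s)-\frac{2\pi}{3}a^2\nu^3 .
\end{aligned}
\tag{13}
$$

Completing the square in this way is familiar from the collective field theory of the Calogero model [10]. For $a=W=0$, the first term is the energy of the focusing continuum Calogero–Moser equation, whose soliton has mass $2\pi$ [11]. For $a>0$, the kernel is that of the intermediate nonlinear Schrödinger equation [12]. What is new here is that this structure governs driven tunneling.

## III. UNIVERSAL RESPONSE FUNCTION

### A. An exactly solvable family of drives

For $\Omega>0$ and any $a\ge0$, consider

$$
\lambda(t)=\lambda_*+\Omega(\Omega+a^2)\,\theta(t)^2 .
\tag{14}
$$

This is a parabola at $T=0$ and a $\operatorname{sech}^2$ pulse at $T>0$. We show that

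$$
B=2\pi\Phi(\lambda_*,\Omega),\qquad
\Phi=\max_{0\le\nu\le1}P(\nu),\qquad
P(\nu)=(\lambda_*+\Omega)\nu-\Omega\nu^2-\tfrac13a^2\nu^3 .
\tag{15}
$$

Explicitly,

$$
\Phi=\begin{cases}
0,&\lambda_*\le-\Omega,\\
\Omega\nu_*^2+\tfrac23a^2\nu_*^3,&-\Omega<\lambda_*<\Omega+a^2,\\
\lambda_*-\tfrac13a^2,&\lambda_*\ge\Omega+a^2,
\end{cases}
\tag{16}
$$

where $\nu_*$ is the positive root of $a^2\nu^2+2\Omega\nu=\lambda_*+\Omega$.

**Lower bound.** Put $W=\Omega\theta$ in Eq. (13), and use

$$
\dot\theta=1-a^2\theta^2,\qquad
\frac{\theta(t)-\theta(s)}{\theta(t-s)}=1-a^2\theta(t)\theta(s).
$$

This gives

$$
\mathcal B=2\pi P(\nu)+\int\left(\dot\psi+\tfrac12G\psi+\Omega\theta\psi\right)^2+\frac{\Omega a^2}{2\pi}\left(\int\theta\rho\right)^2 .
\tag{17}
$$

Hence $B\ge2\pi\Phi$. It remains to find a path on which both squares vanish.

**Construction of the path.** For $0<\nu<1$ and $z$ in the closed strip, set

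$$
y(z)=\int w(s)\,\sigma(z-s)^\nu ds,\qquad w(s)=(\cosh as)^{-\nu-2\Omega/a^2},
\tag{18}
$$

with $\arg\sigma\in[0,\pi]$. At $a=0$, take $w=e^{-\Omega s^2}$. In that case Eq. (18) is a transform of Markov–Krein type, and the densities below belong to the Askey–Wimp–Kerov family continued to negative parameter [13].

The integrand lies in a sector of opening $\pi\nu<\pi$, so $y$ has no zeros. Derivatives can be moved onto $w$, so $y$ is smooth up to the boundary. Direct differentiation gives

$$
\left[\partial_z^2+2\Omega\theta(z)\partial_z-\nu(2\Omega+a^2\nu)\right]w(s)\sigma(z-s)^\nu
=-\frac{\nu}{\cosh az}\,\partial_s\!\left[w(s)\cosh(as)\,\sigma(z-s)^{\nu-1}\right].
$$

Integrating over $s$ and then letting $z$ approach the real axis, we find

$$
\ddot y+2\Omega\theta\dot y=\nu(2\Omega+a^2\nu)y .
\tag{19}
$$

Define $\rho_\nu=-2\operatorname{Im}(\dot y/y)$. By Eq. (19), $\operatorname{Im}(\bar y\dot y)$ is a constant multiple of $\exp(-2\Omega\int_0^t\theta)$. Therefore

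$$
\rho_\nu=C|y|^{-2}\exp\left(-2\Omega\int_0^t\theta\right).
$$

Along the real axis $\arg y$ goes from $\pi\nu$ to $0$. Thus $\int\rho_\nu=2\pi\nu$ and $C>0$. The density is smooth and exponentially decreasing. It is even, because $y(-t)=e^{i\pi\nu}\overline{y(t)}$.

Next we identify $2y'/y$ with the transform $g$ of $\rho_\nu$. Their imaginary parts agree on the real axis. They also agree on the upper edge, because $y(t+i\pi/a)=e^{i\pi\nu}\overline{y(t)}$. By dominated convergence in Eq. (18) and its derivative, both functions tend to $\pm2a\nu$ at the ends of the strip. For $a=0$ both vanish at infinity. The maximum principle therefore gives $g=2y'/y$.

The logarithmic derivative of $\rho_\nu$ now yields

$$
\dot\rho_\nu+G\rho_\nu+2\Omega\theta\rho_\nu=0 .
\tag{20}
$$

Together with evenness, this makes both squares in Eq. (17) vanish. Multiplying Eq. (20) by $\theta$ and integrating gives

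$$
(2\Omega+a^2)\int\theta^2\rho_\nu=2\pi\nu(1-\nu).
\tag{21}
$$

Consequently $\rho_\nu\to2\pi\delta(t)$ as $\nu\to1$. The family depends continuously on $\nu$ by Eq. (18), so it is an admissible path, with $\mathcal B[\rho_\nu]=2\pi P(\nu)$. This proves Eq. (15).

In the middle range of Eq. (16), $P'(\nu_*)=0$. Equation (17) then shows that $\rho_{\nu_*}$ is an exact smooth instanton.

### B. The adiabatic plateau

Let an otherwise arbitrary drive have its minimum $\lambda_*>a^2$ at $t=0$, and suppose that

$$
\lambda(t)\le\lambda_0(t)\equiv\lambda_*+\lambda_*(\lambda_*-a^2)\,\theta(t)^2 .
\tag{22}
$$

Then

$$
B=2\pi\left(\lambda_*-\tfrac13a^2\right),
\tag{23}
$$

with no dependence on frequency or waveform.

Indeed, Eq. (13) with $W=0$ gives $\mathcal B\ge2\pi(\lambda_*\nu-a^2\nu^3/3)$, and hence the lower bound. The upper bound follows by comparison with $\lambda_0$, which is the drive (14) with $\Omega=\lambda_*-a^2$. Equation (16) shows that the coefficient in Eq. (22) cannot be increased.

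For $\lambda=\lambda_*+A(1-\cos\omega t)$, use $\theta^{-2}\le a^2+t^{-2}$. Condition (22) then holds whenever

$$
A\left(\tfrac12\omega^2+2a^2\right)\le\lambda_*(\lambda_*-a^2).
\tag{24}
$$

At $T=0$ this is precisely $x\le1$.

**The pole instanton.** For an analytic drive, the value (23) belongs to an exact escape trajectory. Take $\rho=2\pi\delta(t)$, so that $g=2/\theta$ and $\dot g=-2/\sigma^2$. The substitution $q=-\dot\phi/\phi$ linearizes Eq. (9):

$$
\ddot\phi=\left[\lambda(t)+2/\sigma(t)^2\right]\phi .
\tag{25}
$$

Choose the solution that decays at $-\infty$. For $t<0$ the bracket is positive, so $|\phi|$ is increasing, and we may normalize $\phi\simeq1/t$ near the origin. The Frobenius series contains no logarithm exactly when $\dot\lambda(0)=0$, which holds here. Hence $q$ is single valued around the origin, with

$$
q=\frac1t+\left(\lambda_*-\tfrac23a^2\right)t+\beta t^2+O(t^3)
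\tag{26}
$$

for some constant $\beta$. The paths $q_\pm=q(t\pm i0)$ differ by $-2\pi i\delta(t)$, as required.

The two time contours pass on opposite sides of the pole and join just after it. Equations (8) and (9) reduce the action to a residue:

$$
\mathcal S=2\pi\operatorname{Res}_{t=0}\left(\tfrac12\lambda q+\tfrac16q^3\right)=2\pi\left(\lambda_*-\tfrac13a^2\right).
$$

To see that the particle escapes, note that

$$
\phi_0=\sigma^{-1}\exp\left[-(\lambda_*-a^2)\int_0^t\theta\right]
$$

solves Eq. (25) for the drive $\lambda_0$. The Wronskian $J=\phi\dot\phi_0-\dot\phi\phi_0$ vanishes at $-\infty$, is regular at the origin by Eq. (26), and obeys $\dot J=(\lambda_0-\lambda)\phi\phi_0$.

Suppose that $\lambda\not\equiv\lambda_0$ and that $\phi$ stays positive for all $t>0$. Then $J$ is nondecreasing and eventually positive. It follows that $d(\phi/\phi_0)/dt=-J/\phi_0^2\to-\infty$, a contradiction. So $\phi$ has a zero, at which $q\to+\infty$. If $\lambda\equiv\lambda_0$, then $\phi=\phi_0$ and the trajectory ends on the basin boundary.

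### C. Adiabatic–Floquet crossover

In the rest of Sec. III we set $T=0$. Equation (16) becomes

$$
\Phi=\frac{(\lambda_*+\Omega)^2}{4\Omega}\quad(|\lambda_*|\le\Omega),\qquad
\Phi=\lambda_*\quad(\lambda_*\ge\Omega).
\tag{27}
$$

For $\lambda_*>0$ this is $\lambda_*F(x)$ with $x=\Omega/\lambda_*$, as in Eq. (1). We now show that it governs periodic drives.

**Sinusoidal driving.** Let $\lambda=\lambda_*+A(1-\cos\omega t)$ and $\Omega=\omega\sqrt{A/2}$. For all $\lambda_*$, $A>0$ and $\omega>0$,

$$
2\pi\Phi\!\left(\lambda_*-\tfrac14\omega^2,\Omega\right)\le B\le2\pi\Phi(\lambda_*,\Omega).
\tag{28}
$$

The upper bound follows from $\lambda\le\lambda_*+\Omega^2t^2$. For the lower bound, choose $W=(\Omega/\omega)\sin\omega t$ and put $s=\sin(\omega t/2)$. Then

$$
\lambda+\dot W-W^2=\lambda_*+\Omega+2As^4-2\Omega s^2\ge\lambda_*+\Omega-\tfrac14\omega^2 .
$$

Every difference quotient of $W$ is at most $\Omega$. Equation (13) thus gives

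$$
\mathcal B\ge2\pi\left[\left(\lambda_*+\Omega-\tfrac14\omega^2\right)\nu-\Omega\nu^2\right],
$$

which proves Eq. (28). Since $0\le\partial\Phi/\partial\lambda_*\le1$, the two bounds differ by at most $\pi\omega^2/2$. Dividing by $2\pi\lambda_*$ gives the error quoted after Eq. (1).

**Arbitrary waveforms.** Let $\lambda=\lambda_*+Ah(\omega t)$. Here $h\ge0$ is smooth and $2\pi$-periodic, vanishes only at multiples of $2\pi$, and has $h''(0)=1$. With the same $\Omega$,

$$
\frac{B-2\pi\Phi(\lambda_*,\Omega)}{\Omega}\longrightarrow0
\qquad\text{as}\quad \frac{\omega^2}{A}\to0 .
\tag{29}
$$

Fix $0<\varepsilon<1$. There is a constant $C_\varepsilon$ such that $h(u)\le(1+\varepsilon)u^2/2+C_\varepsilon u^4$. Equation (21) gives $\int t^2\rho_\nu\le\pi/4\Omega$. Multiply Eq. (20) by $t^3$ and use

$$
\int t^3\rho G=\frac1{2\pi}\iint(t^2+ts+s^2)\rho(t)\rho(s)\ge0 .
$$

This gives $\int t^4\rho_\nu\le3\pi/8\Omega^2$. The path $\rho_\nu$ therefore yields

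$$
B\le2\pi\Phi+\tfrac{\pi}{4}\varepsilon\Omega+\tfrac{3\pi}{4}C_\varepsilon\omega^2 .
$$

Conversely, choose $u_0<\pi$ so that $h(u)\ge(1-\varepsilon)u^2/2$ for $|u|\le u_0$. Let $\chi$ be a smooth even cutoff that is nonincreasing in $|u|$, equals one for $|u|\le u_0/2$, and vanishes for $|u|\ge u_0$. Extend $v=(1-\varepsilon)u\chi(u)$ periodically and put $W=(\Omega/\omega)v(\omega t)$. Then $\dot W\le(1-\varepsilon)\Omega$, and

$$
\lambda+\dot W-W^2=\lambda_*+A\left(h-\tfrac12v^2\right)+\Omega v' .
$$

For $|u|\le u_0/2$ this is at least $\lambda_*+(1-\varepsilon)\Omega$. On the rest of the period $h-v^2/2$ has a positive minimum, so the same bound holds once $A/\Omega$ is large. Hence

$$
B\ge2\pi\Phi\big(\lambda_*,(1-\varepsilon)\Omega\big)\ge2\pi\Phi(\lambda_*,\Omega)-\tfrac{\pi}{2}\varepsilon\Omega .
$$

Both $\omega^2/\Omega$ and $\Omega/A$ vanish in the limit, and $\varepsilon$ is arbitrary. This proves Eq. (29).

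### D. High-frequency limit

For $\lambda=\bar\lambda-A\cos\omega t$, with $\bar\lambda>0$ and $A>0$ fixed,

$$
\lim_{\omega\to\infty}B=2\pi\bar\lambda .
\tag{30}
$$

The exponent returns to its undriven value. It does not decay as $1/\omega$, as proposed in Ref. [8].

Put $\mathcal E=\int(\dot\psi+G\psi/2)^2$ and $r(k)=(2\pi)^{-1}\int\rho e^{-ikt}dt$. Then

$$
\mathcal B=\mathcal E+2\pi\bar\lambda\nu-2\pi A\operatorname{Re}r(\omega).
$$

For $k>0$, the Fourier transform of $\dot\rho+G\rho$ is

$$
2\pi i\left[kr(k)-\int_0^kr(p)\,r(k-p)\,dp\right].
\tag{31}
$$

**Upper bound.** Use the path $\rho_\nu$ with an arbitrary auxiliary $\Omega$. Its transform is real, with $r(0)=\nu$. Equations (20) and (31) give

$$
2\Omega r'+kr=\int_0^kr(p)r(k-p)\,dp .
$$

Thus $re^{k^2/4\Omega}$ increases as long as $r>0$, and so $r$ stays positive. Also $\mathcal E=\Omega^2\int t^2\rho_\nu\le\pi\Omega/4$. Letting $\Omega\to0$ gives $B\le2\pi\bar\lambda$ at every frequency.

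**Lower bound.** Fix $\nu<1$. By the Cauchy–Schwarz inequality, the modulus of (31) is at most $2\pi d$, where $d=\sqrt{2\mathcal E/\pi}$. Let $R(k)=\sup_{p\ge k}|r(p)|$. In the convolution one argument is at least $k/2$, and $|r|\le\nu$ everywhere. Therefore

$$
R(k)\le\nu R(k/2)+d/k .
$$

Iterating $n$ times gives $|r(\omega)|\le\nu^n+2^nd/\omega$. Minimizing the resulting bound on $\mathcal B$ over $d$, we obtain

$$
B\ge2\pi\left[\bar\lambda\nu-A\nu^n-4^nA^2/\omega^2\right].
$$

The limits $\omega\to\infty$, $n\to\infty$ and $\nu\to1$, taken in this order, prove Eq. (30).

### E. Dependence on dissipation and barrier shape

We now restore $\delta\mathcal S$ in first-order perturbation theory, for the normal form $\lambda=\lambda_*+\Omega^2t^2$. Since the action is stationary, the correction is $\delta\mathcal S$ evaluated on the unperturbed instanton.

For the smooth instanton, $\rho$ is even and $X$ is odd, so Eq. (6) vanishes. For the pole instanton, Eq. (26) gives

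$$
\delta\mathcal S=i\int\left[\tfrac12m\,q\ddot q+\tfrac14\kappa q^4\right]^+_-dt
=2\pi(2m+\kappa)\beta .
\tag{32}
$$

To find $\beta$, put $j=5/4+\lambda_*/4\Omega$. The solution of Eq. (25) that decays at $+\infty$ is $t^2e^{-\Omega t^2/2}U(j,5/2,\Omega t^2)$, where $U$ is Tricomi's function. It is positive for $t>0$ and $j>0$.

Let $\phi_o=1/t+\cdots$ and $\phi_e=t^2+\cdots$ be the odd and even solutions. By the connection formula [14], the decaying solution is a positive multiple of $\phi_o+\beta\phi_e/3$, with

$$
\beta=8\,\Omega^{3/2}\,\frac{\Gamma(j)}{\Gamma(j-3/2)} .
\tag{33}
$$

By reflection, the solution that decays at $-\infty$ is $\phi=\phi_o-\beta\phi_e/3$. This is therefore the $\beta$ of Eq. (26).

Inertia, friction and the quartic term thus enter through the single combination

$$
\gamma=\left(\frac{2M\mu}{\eta^2}+\kappa\right)\sqrt{\lambda_*}.
$$

To first order in the perturbation, at fixed $x\ne1$, the two-parameter response function is

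$$
F(x,\gamma)=\begin{cases}
1+8\gamma\,x^{3/2}\,\dfrac{\Gamma\!\left(\frac1{4x}+\frac54\right)}{\Gamma\!\left(\frac1{4x}-\frac14\right)},&x<1,\\[12pt]
\dfrac{(1+x)^2}{4x},&x>1 .
\end{cases}
\tag{34}
$$

### F. Regime of validity

The physical inputs are the semiclassical limit $\eta B\gg\hbar$, the fold reduction, and the selection rule (11). The reduction requires $m\ell\ll1$ and $|\kappa|\ell\ll1$, where $\ell$ is the largest of $\sqrt{|\lambda|}$, $\omega$ and $a$. All frequencies must lie below the bath cutoff. In particular, Eq. (30) refers to physical frequencies below $\eta/M$.

Given Eqs. (10) and (11), the results (15), (23) and (28)–(30) involve no further approximation. Equation (34) is a first-order expansion whose remainder we have not bounded. We have not derived the selection rule from the microscopic Hamiltonian, and we do not treat prefactors or underdamped escape far from the fold.

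## IV. ANALYTICAL VALIDATION

### A. Static limits

For constant $\lambda>0$, Eq. (13) with $W=0$ gives $B\ge2\pi\max_{[0,1]}(\lambda\nu-a^2\nu^3/3)$. Comparison with Eq. (14) as $\Omega\to0$ gives the reverse inequality. Hence

$$
B=2\pi\left(\lambda-\tfrac13a^2\right)\quad(a^2\le\lambda),\qquad
B=\frac{4\pi\lambda^{3/2}}{3a}\quad(a^2\ge\lambda).
\tag{35}
$$

The first branch is the result of Refs. [1, 2], namely

$$
\frac{2\pi\eta q_0^2}{9\hbar}\left(1-\frac{T^2}{3T_0^2}\right),
$$

where $q_0=3\sqrt\lambda$ is the tunneling length and $T_0$ corresponds to $a^2=\lambda$. The second is the Arrhenius exponent for the barrier $4\mu\lambda^{3/2}/3$. The selection rule thus reproduces both regimes and their crossover temperature.

At $T=0$, with $k=\sqrt\lambda$, Eq. (25) gives $\phi=(1-kt)e^{kt}/t$. The substitution $t=1/2k+i\tau$ turns the pole instanton into

$$
q=-k+\frac{4k}{1+4k^2\tau^2},
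$$

which is the Caldeira–Leggett bounce. On this bounce,

$$
\frac m2\int(\partial_\tau q)^2d\tau=4\pi mk^3,\qquad
\frac\kappa4\int(q^4-k^4)\,d\tau=2\pi\kappa k^3 .
$$

Both values agree with Eq. (32), since $\beta\to k^3$ as $\Omega\to0$.

### B. Agreement with the least-action rule

For $\lambda=\lambda_*+\Omega^2t^2$ at $T=0$, with $\lambda_*>-\Omega$, Eq. (27) can be obtained without Eq. (11). We show that $2\pi\Phi$ is the least action among all smooth instantons and the pole instanton, the latter being counted only when it escapes. Put $\nu_0=(\lambda_*+\Omega)/2\Omega$.

Given any smooth instanton, define

$$
\phi=\psi\exp\left(\frac i2\int_{-\infty}^t\rho\right).
$$

Then $q_+=-\dot\phi/\phi$, and Eq. (9) becomes $\phi''=(\lambda+g')\phi$. This equation continues $\phi$ analytically to the upper half-plane, where $g'=O(z^{-2})$.

The function $\phi$ decays at both ends of the real axis. The Liouville–Green theorem [15], applied in each upper quadrant, therefore gives

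$$
\phi=Cz^{-\nu_0}e^{-\Omega z^2/2}[1+o(1)].
$$

The two constants agree, because the quadrants share the imaginary axis.

Apply the argument principle to $\phi e^{\Omega z^2/2}$ on a large half-disc. The real axis contributes $\pi\nu$ and the arc contributes $-\pi\nu_0$. Hence

$$
\nu=\nu_0+2n,\qquad n=0,1,2,\ldots,
\tag{36}
$$

where $n$ counts the zeros of $\phi$.

Equation (13) with $W=\pm\Omega t$ gives $\mathcal B\ge2\pi\nu[\lambda_*\pm\Omega(1-\nu)]$. For $n=0$, the upper sign yields $\mathcal B\ge2\pi\Omega\nu_0^2$. For $n\ge1$, the lower sign yields $\mathcal B\ge6\pi\Omega\nu\nu_0>2\pi\Omega\nu_0^2$. Since $\Omega\nu_0^2$ is the unconstrained maximum of $P$, no smooth instanton has action below $2\pi\Phi$.

If $\lambda_*\ge\Omega$, the pole instanton escapes by Sec. III B and attains $2\pi\Phi$. If $|\lambda_*|<\Omega$, the smooth instanton $\rho_{\nu_0}$ attains it. In that range Eq. (33) gives $\beta<0$. The pole solution

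$$
\phi=\left(\phi_o+\tfrac13\beta\phi_e\right)-\tfrac23\beta\phi_e
$$

is then positive and growing at large positive times, with no zero for $t>0$. It describes a particle that falls back into the well, and so it does not count. The two selection rules agree throughout.

## V. DISCUSSION

The adiabatic–Floquet crossover is a sharp transition in the limit (29). At $x=1$ the smooth instanton collapses to a pole, and $F''$ jumps from $0$ to $1/2$. On the plateau the drive is sampled at one instant, which explains why the frequency drops out. This extends the role of singularities found in Ref. [3] from first order to all orders in the amplitude.

Beyond the transition, the normal form remains metastable even when the instantaneous barrier briefly disappears. Its exponent vanishes quadratically at $\lambda_*=-\Omega$, the nonadiabatic bifurcation point of Ref. [7]. The quantum counterpart of the classical crossover $3/2\to2$ is thus a transition $1\to2$, with the entire scaling function known.

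An overdamped Josephson junction offers a direct test. Let it have shunt resistance $R$, critical current $I_c$, and bias $I_0+I_1\cos\omega_dt$, and put $\zeta=1-(I_0+I_1)/I_c$. Equation (1) becomes

$$
-\ln(\text{rate})=\frac{h}{2e^2R}\,\zeta\,F(x),\qquad
x=\frac{\hbar\omega_d}{2eI_cR}\,\frac{\sqrt{I_1/I_c}}{\zeta}.
$$

At fixed peak current, the exponent should stay constant as $\omega_d$ increases, and begin to rise at $x=1$.

## VI. CONCLUSION

Near a fold, driven tunneling with Ohmic memory is governed by a self-dual action for a single density. This yields an exact plateau below the crossover temperature, a solvable family of pulses at every temperature, and the closed-form universal response (1), with explicit error bounds for sinusoidal driving. Equation (34) gives its first dependence on dissipation and barrier shape. The prefactor near $x=1$, the full finite-temperature scaling function, and a microscopic proof of the selection rule remain open.

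## DATA AVAILABILITY

All results are analytical. No numerical data were generated.
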